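# Exact stability boundaries and epicyclic resonances of charged particles in the magnetized γ-metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve analytically the stability problem for circular orbits of charged particles in the γ-metric with an asymptotically uniform magnetic field, for every deformation and every field strength. The marginally stable orbits are found in closed form. Their number changes only according to a classification with three thresholds, $\gamma=1/\sqrt5$, $\gamma=[(5\sqrt{10}-14)/8]^{1/2}$ and $\gamma=1/2$. We show that the vertical epicyclic frequency depends on neither the charge nor the field in any reflection-symmetric Weyl vacuum, even when the back-reaction of the field is included exactly. For oblate and spherical sources, each resonance between the radial and vertical modes occurs exactly once on each family of stable orbits. Finally, we go beyond the harmonic approximation and prove that slightly eccentric orbits are vertically unstable where the radial frequency is twice the vertical one.

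## I. Introduction

To test whether astrophysical compact objects are black holes, one has to know how their signatures would change in a different geometry. The Zipoy-Voorhees space-time, or γ-metric [1,2], is well suited to this purpose. It is an exact static vacuum solution with an adjustable quadrupole moment, and it coincides with Schwarzschild at $\gamma=1$.

Two signatures of interest are the innermost stable circular orbit (ISCO) and the epicyclic frequencies, whose resonances may produce the quasi-periodic oscillations (QPOs) of X-ray binaries [3]. For charged matter, both are also affected by magnetic fields. The effect of the field must therefore be separated from that of the quadrupole.

Two limits of this problem are understood analytically. For a Schwarzschild black hole in Wald's uniform field [4], the orbits and frequencies were obtained in Refs. [5–8]. In particular, Frolov and Shoom [7] gave the ISCO in parametric form. For neutral particles in the γ-metric, the stable orbits were classified in Ref. [9] and the frequencies were computed in Ref. [10].

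When both the field and the deformation are present, the results known to us rely on sampled parameter values. Benavides-Gallego et al. [11,12] derived the effective potential and the frequencies of decoupled linear oscillations, and located the ISCO numerically. Faraji and Trova [13] added an external quadrupole and mapped the stable regions graphically. More recently, Siahaan [14] included the back-reaction of the field, computed the ISCO numerically at second order in the field, and checked vertical stability case by case.

In this work we obtain the following results.

1. In any reflection-symmetric Weyl vacuum, magnetized either by a test field or exactly, the vertical frequency at a given radius is independent of the charge and of the field. In the γ-metric, a circular orbit is vertically stable if and only if $r>m(1+\gamma)$.
2. For the test field, we determine all stable circular orbits for all values of the parameters (Table I). One family has a new threshold $\gamma_*\simeq0.4758$, above which no field can remove its unstable zone.
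3. In strong fields, the ISCO follows three different laws for prolate, spherical and oblate sources. In the oblate case the binding energy obeys a sharp bound below the rest energy.
4. We prove that the resonant radii are unique for $\gamma\ge1$. We also show that the decoupled harmonic description of Ref. [12] fails at first order in the amplitude at every 2:1 resonance, and we compute the growth rate.

Section II introduces the space-time and the field. Section III treats circular orbits and their stability, and Section IV treats the oscillations around them. We use the signature $(-,+,+,+)$ and set $G=c=1$.

## II. Zipoy-Voorhees space-time in an external magnetic field

The γ-metric has parameters $m,\gamma>0$ and mass $M=\gamma m$. The source is oblate for $\gamma>1$ and prolate for $\gamma<1$. We set $m=1$ and use $x=r-1>1$, so that

$$ds^2=-F\,dt^2+\frac HF\left(\frac{dx^2}{x^2-1}+d\theta^2\right)+R^2d\phi^2, \tag{1}$$

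where

$$F=\left(\frac{x-1}{x+1}\right)^{\gamma},\qquad H=\frac{(x^2-1)^{\gamma^2}}{(x^2-\cos^2\theta)^{\gamma^2-1}},\qquad R^2=\frac{(x^2-1)\sin^2\theta}{F}. \tag{2}$$

Part of our analysis holds for the whole Weyl class. Consider a static vacuum with potentials $U(\rho,z)$ and $\kappa(\rho,z)$ that are even in $z$, where $U$ is harmonic. Its magnetized version is

$$ds^2=\Lambda^2\left[-e^{2U}dt^2+e^{2\kappa-2U}(d\rho^2+dz^2)\right]+\frac{R^2}{\Lambda^2}d\phi^2,\qquad A_\phi=\frac{BR^2}{2\Lambda}, \tag{3}$$

with $R=\rho e^{-U}$. The choice $\Lambda=1$ gives Wald's test field [4]. The choice $\Lambda=1+B^2R^2/4$ gives an exact Einstein-Maxwell solution [15], which for the γ-metric is the space-time of Ref. [14]. We refer to these as the *test* and *exact* cases.

We define

$$n=\rho\,\partial_\rho U,\qquad u=\frac{n}{1-n},\qquad g=e^{4U-2\kappa}. \tag{4}$$

The Laplace equation then reads $\partial_\rho n=-\rho\,U_{zz}$.

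For the γ-metric, $\rho=\sqrt{x^2-1}\sin\theta$, $z=x\cos\theta$, $e^{2U}=F$ and $e^{2\kappa}=H/(x^2-\cos^2\theta)$. On the equatorial plane this gives

$$\rho^2=x^2-1,\quad n=\frac\gamma x,\quad u=\frac{\gamma}{x-\gamma},\quad U_{zz}=\frac{\gamma}{x^3},\quad g=\frac{F^2}{(1-x^{-2})^{\gamma^2}}. \tag{5}$$

## III. Dynamics of charged particles

Consider a particle of mass $m_0$ and charge $q$, and let $\mathcal B=qB/2m_0$. Let $\mathcal E$, $\mathcal L$ and $P_i$ be its energy, canonical angular momentum and meridional momenta per unit mass. In the space-time (3), the mass-shell condition is

$$\mathcal E^2=g\,(P_\rho^2+P_z^2)+V,\qquad V=\Lambda^2e^{2U}(1+p^2),\qquad p=\frac{\mathcal L}{R}-\beta R. \tag{6}$$

Here $\beta=\mathcal B$ in the test case, and $\beta=\mathcal B-B^2\mathcal L/4$ in the exact case. The function $\mathcal E$ is the Hamiltonian for the evolution in $t$.

Circular orbits are the critical points of $V$ at fixed $\mathcal L$. We call an orbit stable when the Hessian of $V$ is positive definite. Conservation of $\mathcal E$ then keeps all sufficiently small meridional perturbations small.

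The key observation is that the charge and the field enter $V$ only through a function of $R$. With $s=\ln R=\ln\rho-U$,

$$\tfrac12\ln V=U+\Phi(s),\qquad \Phi=\ln\Lambda+\tfrac12\ln(1+p^2). \tag{7}$$

A prime will denote $d/ds$. The conditions for a critical point are $n+(1-n)\Phi'=0$ and $(1-\Phi')U_z=0$. The first one excludes $n=1$ and gives

$$\Phi'=-u,\qquad 1-\Phi'=\frac1{1-n}. \tag{8}$$

The second one then requires $U_z=0$. In the γ-metric this holds only on the equatorial plane, to which we now restrict ourselves.

The mixed derivative of $V$ vanishes there by symmetry. Since $s_z=0$ and $s_{zz}=-U_{zz}$, Eq. (8) gives

$$\partial_z^2\left(\tfrac12\ln V\right)=\frac{U_{zz}}{1-n}. \tag{9}$$

Along the plane we have $\partial_\rho s=(1-n)/\rho$ and $U'=u$. Using the Laplace equation for $u'$, we find

$$\partial_\rho^2\left(\tfrac12\ln V\right)=\frac{(1-n)^2}{\rho^2}K,\qquad K=u'+\Phi'',\qquad u'=-\frac{\rho^2U_{zz}}{(1-n)^3}. \tag{10}$$

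To evaluate $\Phi''$, let $\bar p=p+2\beta R$, so that $p'=-\bar p$ and $\bar p\,'=-p$. Also let $\alpha=p\bar p/(1+p^2)$ and $\lambda=\Lambda'/\Lambda$. Then $\Phi'=\lambda-\alpha$, and

$$\lambda'=\lambda(2-\lambda),\qquad -\alpha'=2\alpha(1-\alpha)+\frac{4\beta^2R^2}{1+p^2}.$$

On a circular orbit $\alpha=u+\lambda$ and $\mathcal E^2=V$, so

$$\Phi''=2u(1-u)+\lambda(4-4u-3\lambda)+\frac{4\Lambda^2\beta^2\rho^2}{\mathcal E^2}. \tag{11}$$

Equations (5) and (9) settle the question of vertical stability. **In both the test and the exact case, a circular orbit of the magnetized γ-metric is vertically stable if and only if $x>\gamma$.**

For the rest of this section we consider the γ-metric with the test field, in the region $x>x_0\equiv\max(1,\gamma)$.

### A. The two families of circular orbits

By the symmetry $(\mathcal L,\mathcal B)\to(-\mathcal L,-\mathcal B)$, we may take $\mathcal B>0$. From Eqs. (5) and (10),

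$$x'=\frac{x^2-1}{x-\gamma},\qquad u'=-u\sigma,\qquad \sigma\equiv\frac{x^2-1}{(x-\gamma)^2}=1+2u+(1-\gamma^{-2})u^2. \tag{12}$$

The condition $\alpha=u$ for a circular orbit becomes

$$(1-u)p^2+2\mathcal BRp-u=0. \tag{13}$$

Since $p\bar p>0$, the sign of $\mathcal L=R(p+\bar p)/2$ is that of $p$. As in Ref. [12], we call $p>0$ the plus configuration (PC) and $p<0$ the minus configuration (MC).

Let $w=p^2/(1+p^2)$ be the squared speed measured by static observers. Then $\mathcal E^2=F/(1-w)$, and Eq. (13) reads

$$2\mathcal BR=\pm\frac{u-w}{\sqrt{w(1-w)}}. \tag{14}$$

The upper sign refers to the PC, where $w<u$, and the lower sign to the MC, where $w>u$. Equations (10), (11) and (14) give

$$K=\frac{(u-w)^2}{w}-\rho^2S=\rho^2\left(\frac{4\mathcal B^2}{\mathcal E^2}-S\right), \tag{15}$$

where $\rho^2S=u\sigma-2u(1-u)$. Explicitly,

$$S(x)=\frac{\gamma D(x)}{(x-\gamma)^3(x^2-1)},\qquad D(x)=-x^2+6\gamma x-4\gamma^2-1. \tag{16}$$

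The zeros of $D$ are the marginally stable geodesic radii $x_\pm=3\gamma\pm\sqrt{5\gamma^2-1}$ of Ref. [9].

Now define $J=u+w-2uw$. Equation (15) can be rewritten as

$$wK=wu'+u^2+w^2-2u^2w=wu'+uJ+w(w-u). \tag{17}$$

If $J\le0$, then $u>1>w$ and Eq. (17) gives $K<0$. Hence every stable or marginal orbit has $J>0$.

At a root of Eq. (13), the derivative of its left-hand side with respect to $p$ equals $(1+p^2)J/p$. The roots with $J>0$ are therefore

$$p_\pm=\frac{u}{\mathcal BR\pm\sqrt{\mathcal B^2R^2+u(1-u)}}. \tag{18}$$

The PC root $p_+$ is present wherever the radicand is positive, and the MC root $p_-$ is present for $u<1$, that is, for $x>2\gamma$. The second positive root that can appear for $u>1$ is always unstable.

On either family, differentiation of Eq. (14) gives

$$\frac{J\,dw}{2w(1-w)}=u'\,ds-(u-w)(ds+d\ln\mathcal B). \tag{19}$$

We regard $\mathcal E$ and $K$ on each family as functions of $s$ and $\mathcal B$. Then Eqs. (15), (17) and (19) yield

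$$\partial_s\ln\mathcal E=\frac{wK}{J},\qquad \mathcal B\,\partial_{\mathcal B}\ln\mathcal E=-\frac{w(u-w)}{J},\qquad \mathcal B\,\partial_{\mathcal B}K=\frac{2(1-w)(u+w)(u-w)^2}{wJ}>0. \tag{20}$$

In particular, increasing the field always improves the radial stability at a given radius.

### B. Marginally stable orbits

Where $S\le0$, Eq. (15) shows that both families are stable. Where $S>0$, the condition $K=0$ is a quadratic equation for the speed $v=\sqrt w$. Its solutions for the PC and the MC are

$$v_\pm=\tfrac12\left(\sqrt{Y^2+4u}\mp Y\right),\qquad Y=\sqrt{\frac{\gamma D}{(x-\gamma)^3}}. \tag{21}$$

The marginally stable orbit of radius $x$ thus has

$$\mathcal B_\pm=\frac{Y}{2R\sqrt{1-v_\pm^2}},\qquad \mathcal E_\pm=\sqrt{\frac{F}{1-v_\pm^2}},\qquad \mathcal L_\pm=\pm\frac{R\sqrt{Y^2+4u}}{2\sqrt{1-v_\pm^2}}. \tag{22}$$

These expressions require $v_\pm<1$. The condition $v_+<1$ is equivalent to $Y>u-1$. It always holds, because for $u>1$ we have $Y^2>2u(u-1)>(u-1)^2$.

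The condition $v_-<1$ is equivalent to $Y<1-u$, and hence to $C>0$, where

$$1-u^2-u\sigma=\frac{C(x)}{(x-\gamma)^3},\qquad C(x)=x^3-4\gamma x^2+2\gamma^2x+\gamma. \tag{23}$$

The left-hand side is the value of $K$ at $w=1$. Since $K$ increases with $w$ for $w>u$, no MC orbit is stable where $C\le0$. Such points always have $S>0$.

We extend the definition by setting $\mathcal B_\pm=0$ where $S\le0$, and $\mathcal B_-=\infty$ where $C\le0$. The last relation in Eq. (20) then gives the criterion

$$\text{a stable PC (MC) orbit exists at }x\iff \mathcal B>\mathcal B_+(x)\quad\big(\mathcal B>\mathcal B_-(x)\big). \tag{24}$$

Because $v_->v_+$, a radius that is stable for the MC is also stable for the PC.

It remains to find the shape of the curves $\mathcal B_\pm(x)$. On a marginal orbit $\partial_s\mathcal E=0$ by Eq. (20), so Eq. (15) gives $\partial_xK=-\rho^2\,dS/dx$. Implicit differentiation of $K=0$ then yields

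$$\frac{d\mathcal B_\pm}{dx}=\frac{\rho^2}{\partial_{\mathcal B}K}\,\frac{dS}{dx}. \tag{25}$$

Thus both curves rise and fall with the single rational function $S$. There are three cases.

**(a) $\gamma\le1/\sqrt5$.** Here $S\le0$ everywhere.

**(b) $1/\sqrt5<\gamma<1/2$.** We have $D(1)=2(2\gamma-1)(1-\gamma)<0$ and $3\gamma>1$, so $1<x_-<x_+$. Between these two zeros,

$$(x-x_-)\frac{d\ln S}{dx}=1-\frac{x-x_-}{x_+-x}-3\,\frac{x-x_-}{x-\gamma}-\frac{x-x_-}{x-1}-\frac{x-x_-}{x+1}. \tag{26}$$

Each fraction is increasing, so the right-hand side decreases strictly from $1$ to $-\infty$. Hence $S$ has exactly one critical point $x_c$ in $(x_-,x_+)$, and it is a maximum.

**(c) $\gamma\ge1/2$.** We have $D(1)\ge0$ for $\gamma\le1$, and $D(\gamma)=\gamma^2-1\ge0$ for $\gamma\ge1$. Therefore $x_-\le x_0<x_+$. On $(x_0,x_+)$, the function $S$ is the product of the non-increasing factor $(x-x_-)/(x-x_0)$ and a positive, strictly decreasing factor. Hence $dS/dx<0$ there.

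Next we locate the zeros of $C$ in the MC domain $x>\max(1,2\gamma)$. With $y=x/\gamma$,

$$C/\gamma^3=y^3-4y^2+2y+\gamma^{-2}.$$

This decreases on $[2,y_*]$ and increases afterwards, where $y_*=(4+\sqrt{10})/3$. Its minimum value is $\gamma^{-2}-\gamma_*^{-2}$, with

$$\gamma_*=\sqrt{\frac{5\sqrt{10}-14}{8}}\simeq0.4758. \tag{27}$$

It follows that:

- For $\gamma<\gamma_*$, there are no zeros.
- For $\gamma_*\le\gamma<1/2$, there are two zeros $1<c_-\le c_+$, because $C(1)=(1-\gamma)(1-2\gamma)>0$ and $1/\gamma<y_*$.
- For $\gamma\ge1/2$, there is exactly one zero $c_+>2\gamma$, because $C(2\gamma)\le0$.

Finally we need the values at the end points. The curves $\mathcal B_\pm$ vanish at those $x_\pm$ that exceed $x_0$. The curve $\mathcal B_-$ diverges at $c_\pm$, where $v_-\to1$. In case (b), this divergence and Eq. (25) force $c_-\le x_c\le c_+$.

For $\gamma>1/2$, we have $\mathcal B_+\ge Y/2R\to\infty$ as $x\to x_0$. Indeed, $R\to0$ with $Y$ tending to a positive limit when $\gamma<1$, while $Y\to\infty$ with $R$ bounded when $\gamma\ge1$.

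For $\gamma=1/2$ and $\delta=x-1\to0$, we have $Y^2\sim4\delta$, $R^2\sim2^{3/2}\sqrt\delta$ and $1-v_+^2=1-u+Yv_+\sim2\sqrt\delta$. Hence $\mathcal B_+$ tends to the finite value $2^{-5/4}$.

Combining these facts with Eqs. (24) and (25) proves the classification in Table I.

**Table I.** Stable circular orbits for $\mathcal B>0$, with $m=1$. "All" means that every $x>1$ is stable. "Gap" means that every $x>1$ is stable outside one interval, which is bounded by exactly two marginal orbits. "ISCO" means that there is exactly one marginal orbit, and that the stable orbits are those outside it. Arrows give limits as $\mathcal B\to\infty$.

| Deformation | PC | MC |
|---|---|---|
| $\gamma\le1/\sqrt5$ | All | All |
| $1/\sqrt5<\gamma<\gamma_*$ | Gap for $\mathcal B<\mathcal B_+(x_c)$; all for larger $\mathcal B$ | Gap for $\mathcal B<\mathcal B_-(x_c)$; all for larger $\mathcal B$ |
| $\gamma_*\le\gamma<1/2$ | Gap for $\mathcal B<\mathcal B_+(x_c)$; all for larger $\mathcal B$ | Gap for every $\mathcal B$, $\to[c_-,c_+]$ |
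| $\gamma=1/2$ | ISCO for $\mathcal B<2^{-5/4}$; all for $\mathcal B\ge2^{-5/4}$ | ISCO $\to c_+$ |
| $\gamma>1/2$ | ISCO $\to\max(1,\gamma)$ | ISCO $\to c_+$ |

As the field grows, every ISCO moves strictly inward and every gap shrinks strictly from both sides. At $\mathcal B=\mathcal B_\pm(x_c)$, the gap reduces to a single marginal orbit at $x_c$. This radius is the same for both families.

For $\gamma=1$ we find $c_++1=(5+\sqrt{13})/2$, which is the strong-field MC radius of Ref. [7].

It was inferred from numerical results in Ref. [11] that the field pushes the threshold for the appearance of a gap from $1/\sqrt5$ toward $1/2$. Table I confirms this for the PC. For the MC, however, the threshold stops at $\gamma_*$.

### C. Strong magnetic fields

Let $\gamma>1/2$, and let $\delta=x_{\rm ISCO}-x_0$ on the PC family. We evaluate Eqs. (21) and (22) as $\delta\to0$.

- For $\gamma<1$, put $\nu=\sqrt{2\gamma-1}$. Then $Y^2\to2\gamma\nu^2/(1-\gamma)^2$, $1-v_+^2\to2\nu/(1+\nu)^2$ and $R^2\sim4(\delta/2)^{1-\gamma}$.
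- For $\gamma=1$, we have $Y\sim2/\delta$, $v_+\to1/2$ and $R\to2$.
- For $\gamma>1$, put $F_\gamma=[(\gamma-1)/(\gamma+1)]^\gamma$. Then $Y^2\sim\gamma(\gamma^2-1)/\delta^3$, $v_+\to0$ and $R^2\to(\gamma^2-1)/F_\gamma$.

Therefore, as $\mathcal B\to\infty$,

$$\delta\sim\begin{cases}2\left[\dfrac{\gamma\nu}{4(1-\nu)^2\mathcal B^2}\right]^{1/(1-\gamma)},&1/2<\gamma<1,\\[3mm] \dfrac{1}{\sqrt3\,\mathcal B},&\gamma=1,\\[3mm] \left(\dfrac{\gamma F_\gamma}{4\mathcal B^2}\right)^{1/3},&\gamma>1.\end{cases} \tag{28}$$

The middle line is the known Schwarzschild law [7]. For an oblate source, the ISCO never reaches the singular surface $r=2m$. It approaches $r=m+M$ instead.

On the PC family $\mathcal E\to1$ at infinity, so the binding energy at the ISCO is $1-\mathcal E_+$. By Eq. (20), it increases strictly with $\mathcal B$. It tends to $1$ for $1/2<\gamma\le1$, whereas

$$\sup_{\mathcal B}\,(1-\mathcal E_+)=1-\left(\frac{\gamma-1}{\gamma+1}\right)^{\gamma/2}\qquad(\gamma>1). \tag{29}$$

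This bound decreases with $\gamma$, from $1$ to $1-1/e$.

## IV. Oscillations of charged test particles

### A. Epicyclic frequencies

We expand the Hamiltonian (6) to second order about a circular orbit. The squared frequencies with respect to $t$ are then $g$ times the second derivatives (9) and (10). For any space-time of the form (3),

$$\Omega_\theta^2=\frac{g\,U_{zz}}{1-n}, \tag{30}$$

$$\Omega_r^2+\Omega_\theta^2=g(1-n)^2\left[\frac{2u(1-u)+\lambda(4-4u-3\lambda)}{\rho^2}+\frac{4\Lambda^2\beta^2}{\mathcal E^2}\right]. \tag{31}$$

**The vertical frequency at a given radius depends only on the unmagnetized geometry.** It is the same for both families, for every charge, and in both the test and exact cases. This covers the backgrounds of Refs. [12–14], and it extends the Schwarzschild result $\Omega_\theta^2=M/r^3$ [5,6].

For $B=0$, Eq. (31) reduces to the vacuum sum rule for geodesics of Ref. [16]. For a test field it gives

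$$\Omega_r^2=\Omega_{r,0}^2+\frac{4\mathcal B^2g(1-n)^2}{\mathcal E^2}, \tag{32}$$

where $\Omega_{r,0}^2$ is the geodesic expression at the same radius. The added term is the square of the local relativistic cyclotron frequency, redshifted to infinity.

From now on we consider the γ-metric with the test field. The three frequencies are given by

$$\Omega_\theta^2=\frac{\gamma F^2}{x^2(x-\gamma)(1-x^{-2})^{\gamma^2}},\qquad \Omega_\phi^2=\frac{F^2w}{x^2-1}, \tag{33}$$

$$\chi\equiv\frac{\Omega_r^2}{\Omega_\theta^2}=\frac{K}{u\sigma}=\chi_0+\frac{4\mathcal B^2(x-\gamma)^3}{\gamma\,\mathcal E^2},\qquad \chi_0=-\frac{D}{x^2-1}. \tag{34}$$

The proper-time frequencies are obtained by multiplying each $\Omega_i$ by $\mathcal E/F$.

Equation (15) gives $\chi-\chi_0=(u-w)^2/(uw\sigma)$. Eliminating $w$ with Eq. (33), we obtain

$$\frac{\Omega_r^2}{\Omega_\theta^2}=\chi_0+\frac{(j-1)^2}{j\,\sigma},\qquad j=(1-x^{-2})^{1-\gamma^2}\,\frac{\Omega_\phi^2}{\Omega_\theta^2}. \tag{35}$$

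Suppose that the mass is known and the three frequencies are measured. Then the first of Eqs. (33) and Eq. (35) are two conditions on $(x,\gamma)$ in which neither the charge nor the field appears.

### B. Resonant radii

Resonances between the two modes are the level sets of $\chi$. For instance, $\Omega_\theta:\Omega_r=3:2$ corresponds to $\chi=4/9$.

The ratio $\chi$ vanishes on marginal orbits. It diverges as $x\to\infty$, because Eq. (18) gives $\mathcal E\to1$ for the PC and $\mathcal E\sim2\mathcal Bx$ for the MC. We now show that it is monotonic in between, for the ranges of $\gamma$ stated below.

Differentiating Eq. (34) along a family and using Eqs. (12) and (20), we obtain two equivalent expressions:

$$\partial_s\chi=\chi_0'+\frac{(u-w)^2}{uwJ}\,\big(3J-2uw\chi\big), \tag{36}$$

$$\partial_s\chi=\chi\left[3\sigma-\frac{2(u-w)^2}{J}\right]-\frac{(x-\gamma)^3}{\gamma}S'. \tag{37}$$

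We also need

$$\frac{d\chi_0}{dx}=\frac{2\left[3\gamma x^2-(4\gamma^2+2)x+3\gamma\right]}{(x^2-1)^2}. \tag{38}$$

For $1/2\le\gamma\le1$, the bracket equals $3\gamma(x-1)^2+2(2\gamma-1)(1-\gamma)x$, which is positive. It is also positive for $\gamma\ge1$ and $x\ge2\gamma$.

*First case: $u\le1$ and $\sigma\ge1$.* By Eq. (17),

$$uw\chi=\frac{u^2+w^2-2u^2w}{\sigma}-uw.$$

The numerator equals $(u-w)^2+2uw(1-u)$, which is non-negative. Hence

$$3J-2uw\chi\ge3u+3w-4uw-2u^2-2w^2+4u^2w.$$

The right-hand side is concave in $w$. It equals $u(3-2u)>0$ at $w=0$ and $1-u+2u^2>0$ at $w=1$, so it is positive in between. Equations (36) and (38) then give $\partial_s\chi>0$ whenever $\gamma\ge1/2$.

This case includes all orbits with $\gamma\ge1$ and $x\ge2\gamma$. It also includes all stable MC orbits with $1/2\le\gamma<1$. To see this, note that Eq. (12) gives $\sigma\ge1+2u-3u^2$ for these $\gamma$. The condition $C>0$ then implies $(1-u)(1-3u^2)>0$. Thus $u<1/\sqrt3$, and so $\sigma>1$.

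*Second case: $\gamma\ge1$ and $u>1$.* Here $\sigma\ge1+2u$. Also $S'<0$, since $x<2\gamma<x_+$. For a stable orbit, Eq. (17) gives

$$u^2>4u^2w+w(u-w),$$

so $w<1/4$ and $J>u/2$. Therefore $2(u-w)^2/J<4u<3\sigma$, and Eq. (37) gives $\partial_s\chi>0$.

We have proved the following. **For $\gamma\ge1$ and any $\mathcal B\neq0$, the ratio $\Omega_r/\Omega_\theta$ increases strictly from $0$ to $\infty$ along each stable family, so every resonance occurs at exactly one radius. On the MC family the same holds for all $\gamma\ge1/2$.** Since $\partial_{\mathcal B}\chi>0$ by Eq. (20), each of these radii decreases strictly as the field grows.

The condition $\gamma\ge1$ cannot be relaxed for the PC. At fixed $x$ and $\mathcal B\to\infty$, we have $w\to0$ and

$$\chi/\mathcal B^2\to\frac{4(x-\gamma)^3}{\gamma F}.$$

For $\gamma<1$, this limit diverges both as $x\to1$ and as $x\to\infty$. Hence $\chi$ is not monotonic on the stable PC family once the field is strong enough.

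### C. Coupling of the radial and vertical oscillations

For $\gamma\ge1/2$, neutral particles have $\chi=\chi_0<1$. With a field, however, $\chi$ takes every positive value outside the ISCO. In particular it reaches $\chi=4$, the principal parametric resonance $\Omega_r=2\Omega_\theta$.

The mechanism of this resonance is classical [17]. Its Newtonian counterpart here is the diamagnetic Kepler problem [18]. What has to be determined is the relativistic coupling coefficient, and whether it can vanish.

With $x=\cosh\xi$, the Hamiltonian is given by $\mathcal E^2=f(P_\xi^2+P_\theta^2)+V$, where $f=F^2/H$. Consider an equatorial orbit with the same $\mathcal L$ as a stable circular orbit at $s_c$, and with a small radial amplitude $a$:

$$s(t)=s_c+a\cos\Omega_rt+O(a^2).$$

Its period is $T=2\pi/\Omega_r+O(a^2)$.

By reflection symmetry, linear vertical perturbations of this orbit form a closed system. On the plane $\tfrac12\partial_\theta^2V=Fp\bar p$, and $P_\xi^2=O(a^2)$. Therefore

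$$\delta\dot\theta=\frac{f}{\mathcal E}\,\delta P_\theta,\qquad \delta\dot P_\theta=-\frac{Fp\bar p+O(a^2)}{\mathcal E}\,\delta\theta, \tag{39}$$

where a dot denotes $d/dt$. We introduce

$$Z^2=\frac{Hp\bar p}{F},\qquad \omega=\frac{\sqrt{fFp\bar p}}{\mathcal E},\qquad \zeta=Z^{1/2}\delta\theta+iZ^{-1/2}\delta P_\theta.$$

Equations (39) become

$$\dot\zeta=-i\omega\zeta+\frac{\dot Z}{2Z}\,\zeta^*+O(a^2)|\zeta|,\qquad \frac{\dot Z}{2Z}=-\frac{\Gamma a\Omega_r}{4}\sin\Omega_rt+O(a^2). \tag{40}$$

Here $\Gamma=(\ln Z^2)'$ is taken at fixed $\mathcal L$ and evaluated at $s_c$.

To compute $\Gamma$, we use $(\ln F)'=2u$ together with

$$(\ln H)'=\frac{2(x^2-1+\gamma^2)}{x(x-\gamma)},\qquad (\ln p\bar p)'=-\frac{p}{\bar p}-\frac{\bar p}{p}=-\frac wu-\frac uw.$$

The result is

$$\Gamma=\frac{2(\gamma^2-1)}{x(x-\gamma)}-\sigma\,(\chi-\chi_0). \tag{41}$$

It vanishes for neutral particles in Schwarzschild, as spherical symmetry requires.

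At $\chi=4$ with $\mathcal B\ne0$, the coefficient $\Gamma$ is strictly negative for every $\gamma$. For $\gamma\le1$, this follows from $\chi>\chi_0$. For $\gamma>1$, we have $\chi_0<1$, and therefore

$$\sigma(4-\chi_0)>\frac{3(x^2-1)}{(x-\gamma)^2}>\frac{2(\gamma^2-1)}{x(x-\gamma)}.$$

Now write $2\Omega_\theta/\Omega_r=1+\Delta$ with $\Delta=O(a)$, and let $\psi(t)=\int_0^t\omega\,dt$. The first-order part of $\omega-\Omega_\theta$ has zero mean over a period. Hence

$$2\psi(t)=\Omega_rt+O(a),\qquad \psi(T)=\pi(1+\Delta)+O(a^2).$$

We integrate the equation for $e^{i\psi}\zeta$ over one period, using $\int_0^Te^{i\Omega_rt}\sin\Omega_rt\,dt=i\pi/\Omega_r+O(a^2)$. This gives

$$\zeta(T)=-\zeta(0)+i\pi\left[\Delta\,\zeta(0)+\frac{\Gamma a}{4}\,\zeta^*(0)\right]+O(a^2)|\zeta(0)|. \tag{42}$$

The second term defines a traceless real-linear map whose square is $\pi^2(\Gamma^2a^2/16-\Delta^2)$ times the identity.

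Fix any $c<1$ and let $|\Delta|\le c|\Gamma|a/4$. The eigenvalues of this map are then real, distinct and of order $a$, so the remainder shifts them only by $O(a^2)$. For small $a$, one Floquet multiplier therefore lies outside the unit circle, and the vertical perturbation grows at the rate

$$\mu=\Omega_\theta\sqrt{\frac{\Gamma^2a^2}{16}-\Delta^2}+O(a^2). \tag{43}$$

**For every $\gamma$ and every $\mathcal B\neq0$, all equatorial orbits of sufficiently small nonzero amplitude about a stable circular orbit with $\Omega_r=2\Omega_\theta$ are vertically unstable.** The circular orbit is a minimum of $V$, so the motion remains bounded. The instability transfers energy from the radial mode to the vertical one.

For a Schwarzschild black hole at exact resonance, Eqs. (41) and (43) give

$$\frac{\mu}{\Omega_\theta}=\frac34\,\frac{r+2M}{r-2M}\,a+O(a^2), \tag{44}$$

where $a$ is the fractional amplitude of $r$. The coefficient of $a$ exceeds $3/4$ however weak the field is. A weaker field only moves the resonance outward.

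## V. Conclusions

We have determined the stable circular orbits of charged particles in the γ-metric with a uniform test field, for all deformations and field strengths. The marginal orbits are given by Eq. (22), and their number by Table I. This replaces the numerical determinations of Refs. [11,12] with exact results. It also reveals the threshold $\gamma_*$, the critical field $m\mathcal B=2^{-5/4}$ at $\gamma=1/2$, and the limiting radius $r=m+M$ for oblate sources.

The frequencies separate the geometry from the field. The vertical frequency contains no information on the field, in any reflection-symmetric Weyl background and with or without back-reaction. In the test case, the field adds a cyclotron term to the squared radial frequency, and Eq. (35) eliminates this term in favor of observable frequencies. For $\gamma\ge1$, each resonant ratio selects one orbit per family. At the 2:1 resonance, the two modes couple at first order in the amplitude.

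Some questions remain open. For the exact Einstein-Maxwell solution we have obtained both frequencies and the vertical stability criterion, but not the analogue of Table I. We have not counted the resonant radii of the PC family for $\gamma<1$, or of the MC family for $\gamma<1/2$, and we have not computed the width of the 3:2 resonance. Finally, our results concern single particles, so their application to QPO data requires a model of the accretion flow.
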